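\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{parametric}{Theorem 1 with parameters}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
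\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Splitting transition maps of arbitrary coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define holomorphic transition maps for any coherent sheaf on any complex space and split those which are close to the identity. The sheaf may have torsion, the space may be non-reduced, the maps may move the base, and the Cartan pair is replaced by any finite covering of a Stein compact. This extends Studer's splitting lemma and supplies a notion he asked for. A special case is Forstneri\v c's splitting of biholomorphic maps, now with arbitrary singularities in the overlap. We also show that the natural stronger statement is false: a nonlinear transition map need not factor into transition maps over the two halves of a Cartan pair.
\end{abstract}

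\maketitle

\section{Introduction}
Two kinds of splitting lemma are used to glue local solutions on Stein spaces. The first concerns fiber preserving maps of a vector bundle and is due to Gromov~\cite{Gromov} and Forstneri\v c~\cite[Proposition 5.8.4]{Book}. Studer~\cite[Theorem 2]{Studer} extended it to coherent subsheaves of vector bundles over reduced Stein spaces. He asked whether arbitrary coherent sheaves have a natural and useful notion of transition map. The second kind concerns maps of the base. Forstneri\v c proved it on manifolds~\cite[Theorem 4.1]{Acta}, with interpolation on a submanifold~\cite[Theorem 3.7]{Euclid}, and on reduced spaces whose singular locus misses the overlap~\cite[Theorem 3.2]{JEMS}.

Theorem~\ref{splitting} below contains both kinds, with no condition on the sheaf or on the singularities. (We do not treat the foliated variant in~\cite{Acta}.) Theorem~\ref{counter} shows that its conclusion cannot be strengthened to a full factorization. The last section contains applications and a discussion of the remaining hypothesis. Parameters are treated in an appendix.

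\subsection{Motivation}
For compact sets $A,B$ and a map $\gamma$ close to the identity near $A\cap B$, we look for small sections $\alpha$ near $A$ and $\beta$ near $B$ with $\gamma\circ\alpha=\beta$. If the sheaf does not lie in a vector bundle, we first have to say what $\gamma$ is. A holomorphic map between sheaves of sections is too weak a notion.

\begin{example}
Let $A=\{|x|\le 2\}$ and $B=\{1\le |x|\le 3\}$ in $\C$. On $\{|x|<9/4\}$ the sheaf maps
\[\gamma_k(u)=u-xu'/k+(2x/5)^k\]
of $\cO$ tend to the identity, uniformly on bounded sets of sections. If $\gamma_k(\alpha)=\beta$ near $A\cap B$, then the Laurent coefficient of $x^k$ in $\beta$ is $(2/5)^k$. Hence $\sup_B|\beta|\ge(6/5)^k$, and no small splitting exists.
\end{example}

What is missing here is compatibility with base change, so we build it into the definition by using Grothendieck's functor of points. Complex spaces are second countable and need not be reduced. We work near a Stein compact, that is, a compact set with a basis of Stein neighborhoods. By the embedding theorem and theorem A we may therefore take $X$ to be a closed subspace of $\C^N$ and fix an epimorphism $f:\cO_X^m\to\cF$ onto the given coherent sheaf. We write $\B_r\subset\C^m$ for the open ball of radius $r$ about $0$.

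For a complex space $T$, a \emph{$T$-point} of $\cF$ is a pair $(h,s)$, where $h:T\to X$ is holomorphic and $s$ is a section of $h^*\cF$. If $\cF$ is locally free, this is just a holomorphic map from $T$ to the total space. A vector $a\in\cO(T)^m$ gives the $T$-point $[h,a]=(h,(h^*f)(a))$. The zero section is the $X$-point $0=[\mathrm{id},0]$.

\begin{definition}\label{def}
Let $W\subset X$ be open and $r>0$. Consider the $T$-points which locally on $T$ have the form $[h,a]$ with $h(T)\subset W$ and $|a|<r$. A \emph{transition map} of $\cF$ over $W$, of radius $r$, assigns to each of them a $T$-point of $\cF$, compatibly with pull-back by all holomorphic maps $T'\to T$.

It is \emph{vertical over} a closed subspace $Y\subset X$ if it leaves $h$ unchanged whenever $h$ factors through $Y$. It is \emph{affine} if it has the form
\[(h,s)\mapsto(\psi\circ h,\ h^*s_0+(h^*L)(s))\]
with $\psi:W\to X$ holomorphic, $s_0$ a section of $\psi^*\cF$, and $L:\cF|W\to\psi^*\cF$ linear over $\cO_W$. An affine map is \emph{invertible} if $\psi$ is an open embedding and $L$ is an isomorphism.
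\end{definition}

Let $V\subset\C^N$ be a Stein open set with $V\cap X\subset W$. Apply $\gamma$ to the point $[x,z]$ with $T=(V\cap X)\times\B_r$ and use theorem B. This gives a holomorphic map $\Gamma=(\varphi,g):V\times\B_r\to\C^N\times\C^m$ with
\[\gamma[h,a]=[\varphi(h,a),g(h,a)].\]
We call $\Gamma$ a \emph{lift} of $\gamma$. Transition maps $\gamma$ \emph{approximate the identity} if $W$ is covered by such sets $V$, independent of $\gamma$, over which they have lifts that approximate the inclusion uniformly on compacts. By the open mapping theorem it suffices to check this on $(V\cap X)\times\B_r$, in the canonical Fr\'echet topology.

\begin{remark}\label{Studer class}
In~\cite{Studer}, $X$ is reduced, $\cF$ is a subsheaf of the sections of a vector bundle $E$, and $\gamma$ is a holomorphic map from an open subset of $E$ to $E$ which sends sections of $\cF$ to sections of $\cF$. Let us call this an \emph{embedded transition map}. Theorem 1 of~\cite{Studer} gives, over Stein open sets, a map $\Gamma=(x,g)$ with $f\circ\Gamma=\gamma\circ f$ which approximates the identity as $\gamma$ does. If the matrix $\rho$ generates $\ker f$, then $f$ kills $g(x,z+\rho w)-g(x,z)$. Since the projection $(x,z,w)\mapsto x$ is flat, this difference lies in the image of $\rho$. For the same reason two choices of $g$ agree modulo $\rho$. So $\gamma$ defines a transition map in our sense, vertical over $X$.
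\end{remark}

\subsection{Results}

\begin{theorem}[Splitting Lemma]\label{splitting}
Let $\cF$ be a coherent sheaf on a complex space $X$ and let $Y\subset X$ be a closed subspace, possibly empty. Let $K_1,\dots,K_n$ be compact sets whose union $K$ is a Stein compact, let $U_i\supset K_i$ be open, and let $r>0$. Then there are open sets $U_i'$ with $K_i\subset U_i'\subset U_i$ and the following property.

Let $\gamma_{ij}$, $i<j$, be transition maps of $\cF$ of radius $r$ over $U_i\cap U_j$, vertical over $Y$. Assume that $\gamma_{ij}\circ\gamma_{jk}=\gamma_{ik}$ for $i<j<k$ wherever both sides are defined. If the $\gamma_{ij}$ are sufficiently close to the identity, then there are invertible affine transition maps $\alpha_i$ over $U_i'$, vertical over $Y$, such that over $U_i'\cap U_j'$
\begin{enumerate}
\item[(a)] $\gamma_{ij}\circ\alpha_j\circ0=\alpha_i\circ0$;
\item[(b)] $\gamma_{ij}\circ\alpha_j=\alpha_i$ whenever $\gamma_{ij}$ is affine.
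\end{enumerate}
The $\alpha_i$ can be chosen to approximate the identity as the $\gamma_{ij}$ do.
\end{theorem}

\begin{corollary}\label{pairs}
Let $A,B\subset X$ be compact with $A\cup B$ a Stein compact, let $W\supset A\cap B$ be open, and let $r>0$. There are neighborhoods $A'\supset A$ and $B'\supset B$ with the following property. For every transition map $\gamma$ of radius $r$ over $W$, vertical over $Y$ and sufficiently close to the identity, there are invertible affine transition maps $\alpha$ over $A'$ and $\beta$ over $B'$, vertical over $Y$, with
\[\gamma\circ\alpha\circ0=\beta\circ0\quad\text{over }A'\cap B'.\]
If $\gamma$ is affine, then $\gamma\circ\alpha=\beta$. The maps $\alpha,\beta$ approximate the identity as $\gamma$ does.
\end{corollary}

\begin{proof}
The compact sets $B\setminus W$ and $A\setminus W$ have disjoint open neighborhoods. Adding $W$ to each gives open sets $U_1\supset B$ and $U_2\supset A$ with $U_1\cap U_2=W$. Apply Theorem~\ref{splitting} with $\gamma_{12}=\gamma$.
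\end{proof}

For $Y=X$ the points $\alpha\circ0$ and $\beta\circ0$ are small sections of $\cF$. By Remark~\ref{Studer class}, the corollary therefore contains~\cite[Theorem 2]{Studer}. Unlike a Cartan pair, $(A,B)$ need not be separated, and $A$, $B$, $A\cap B$ need not be Stein compacts. For $\cF=0$ the corollary splits holomorphic maps of $X$, see Corollary~\ref{biholo}.

For a Cartan pair in a reduced space and $Y=X$, part (a) could also be obtained by Studer's reduction to a free sheaf. That reduction is not available once the base moves. On a singular space, the difference between a map and the identity is a vector field only up to a quadratic error, and this error has to be removed by division. We use a Newton iteration, as in~\cite{Acta}, together with division estimates which are polynomial in the loss of domain.

One would like to have (b) for all transition maps, allowing nonlinear $\alpha_i$. This holds for embedded transition maps of a Cartan pair (Proposition~\ref{embedded}), but not in general.

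\begin{theorem}\label{counter}
There are a normal Stein threefold $X$, a coherent sheaf $\cF\subset\cO_X^2$, a Cartan pair $(A,B)$, a neighborhood $W$ of $A\cap B$, and a sequence of transition maps $\gamma_k$ over $W$, vertical over $X$ and tending to the identity, with the following property. For no neighborhoods $A'\supset A$, $B'\supset B$ and no radius $r'$ are there transition maps $\alpha_k$ over $A'$ and $\beta_k$ over $B'$, of radius $r'$ and tending to the identity, with $\gamma_k\circ\alpha_k=\beta_k$ wherever both sides are defined.
\end{theorem}

\section{Proof of Theorem~\ref{splitting}}

\subsection{Linear estimates}
Fix a large ball $\Omega\subset\C^N$. In this section a \emph{subsheaf} is a coherent subsheaf of some $\cO^q$ near $\overline\Omega$. It is the image of a holomorphic matrix near $\overline\Omega$, and its spaces of sections are closed under locally uniform convergence~\cite{GR}. For $V\subset\C^N$ open, put
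\[V^t=\{x\in V:\operatorname{dist}(x,\C^N\setminus V)>t\}.\]
This set is pseudoconvex if $V$ is. We have $(V^t)^\delta=V^{t+\delta}$ and $(V\cap V')^t=V^t\cap V'^t$. The $\cC^l$ norm on $V$ is denoted by $\|\cdot\|_{l,V}$.

We use the following two theorems of Malgrange~\cite[Chapter VI, \S1]{Malgrange}.

\begin{lemma}\label{Malgrange}
Let $P$ be a holomorphic $q\times p$ matrix on an open set $G\subset\C^N$. Then $P\cdot\cC^\infty(G)^p$ is closed in $\cC^\infty(G)^q$. The kernel of $P$ on the sheaf $(\cC^\infty)^p$ is generated by its kernel on $\cO^p$.
\end{lemma}

The next estimates are of a familiar type, compare~\cite[\S7.6]{Hormander}. We prove them in the form we need.

\begin{lemma}\label{division}
Let $\cS$ be a subsheaf, generated by the matrix $P$, and let $l\ge0$. There are constants $C,\nu,l'$ such that the following holds for all pseudoconvex open sets $V\subset\Omega$ and all $0<\delta\le1$.
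\begin{enumerate}
\item[(i)] If $\omega$ is a $\dbar$-closed $(0,j)$-form on $V$, $j\ge1$, with coefficients in $\cS\cC^\infty$, then $\omega=\dbar u$ on $V^\delta$, where $u$ has coefficients in $\cS\cC^\infty$ and $\|u\|_{l,V^\delta}\le C\delta^{-\nu}\|\omega\|_{l',V}$.
\item[(ii)] If $\omega$ is a holomorphic section of $\cS\cC^\infty$ on $V$, then $\omega=Pw$ on $V^\delta$ with $w$ holomorphic and $\|w\|_{0,V^\delta}\le C\delta^{-\nu}\|\omega\|_{0,V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $j$, for all $\cS$ and $l$ at once, and treat (ii) as the case $j=0$. There is nothing to prove for $j>N$. Call a bound \emph{polynomial} if it has the form $C\delta^{-\nu}\|\omega\|_{l',V}$.

Take a cut-off function $\chi$ with compact support in $V$, equal to $1$ on $V^{\delta/4}$, whose derivatives of order $k$ are bounded by $C_k\delta^{-k}$. By Lemma~\ref{Malgrange} and the open mapping theorem, $\chi\omega=Pw_1$ with a polynomial bound on any prescribed $\cC^k$ norm of $w_1$ over $\Omega$. On $V^{\delta/4}$ we have $P\dbar w_1=0$, so $\dbar w_1$ has coefficients in $(\ker P)\cC^\infty$. By induction, $\dbar w_1=\dbar w_2$ on $V^{\delta/2}$, where $w_2$ has coefficients in $(\ker P)\cC^\infty$ and satisfies a polynomial bound. Thus $w=w_1-w_2$ is $\dbar$-closed and $Pw=\omega$. For $j=0$ this proves (ii), after applying Cauchy's estimates to $\omega$.

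For $j\ge1$ let $v$ be the $L^2$-minimal solution of $\dbar v=w$ on $V^{\delta/2}$. By~\cite[Theorem 4.4.2]{Hormander}, $\|v\|_{L^2}\le C\|w\|_{L^2}$ with $C$ depending only on $\Omega$. The formal adjoint of $\dbar$ kills $v$, so the Laplacian of $v$ consists of first derivatives of $w$. Interior elliptic estimates on balls of radius $\delta/2$ give a polynomial bound for $\|v\|_{l,V^\delta}$. Put $u=Pv$.
\end{proof}

Now fix finitely many balls $O_i\subset\Omega$, a number $0<\tau\le1$, and a pseudoconvex open set $D\Subset\bigcup O_i^\tau$. Put $V_i=O_i\cap D$ and $V_{ij}=V_i\cap V_j$. For $t\le\tau$ the sets $V_i^t$ cover $D^t$. Cochains on these coverings are alternating, and $\dd$ is the coboundary, with $(\dd a)_{ij}=a_i-a_j$.

\emph{Convention.} Given $t\ge0$ and $0<\delta,\eps\le1$, we write $u=O(\eps^k)$ if $|u|\le C\delta^{-\nu}\eps^k$ on $V^{t+\kappa\delta}$. Here $V$ is the intersection of those $V_i$ on which $u$ lives. The constants $C,\nu,\kappa$ depend only on the covering and the sheaves, and they will be increased finitely many times. For their final values we assume
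\begin{equation}\label{small}
t+\kappa\delta\le\tau,\qquad C\delta^{-\nu}\eps\le\delta .
\end{equation}
So a quantity which is $O(\eps)$ is smaller than any fixed multiple of $\delta$ that we need. By Cauchy's estimates, derivatives of fixed order of a holomorphic $O(\eps^k)$ are $O(\eps^k)$.

\begin{lemma}\label{approximate}
Let $\cS\subset\cT\subset\cO^q$ be subsheaves and let $c=O(\eps)$ be a $1$-cochain with values in $\cO^q$. Assume that $c\in\cT+O(\eps^2)$ and $\dd c\in\cS+O(\eps^2)$. Then
\[c=\dd a+\sigma+O(\eps^2),\]
where $a=O(\eps)$ has values in $\cT$ and $\sigma=O(\eps)$ has values in $\cS$.
\end{lemma}

\begin{proof}
We first show that a cocycle of degree $k\ge1$ with values in a subsheaf is a coboundary in that subsheaf, with a loss $\kappa\delta$ of domain and a factor $C\delta^{-\nu}$ in the bound. We prove this by induction on $k$ for cocycles $\omega$ of $\dbar$-closed $(0,j)$-forms with coefficients in $\cS\cC^\infty$, allowing a finite loss of derivatives.

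Fix a partition of unity $\chi_i$ on $\overline D$ with supports in $O_i^\tau$. The usual formula $\pm\sum_i\chi_i\omega_{ii_1\dots i_k}$ gives a smooth cochain $b$ with $\dd b=\omega$. Then $\dbar b$ is a cocycle of degree $k-1$. If $k=1$, it is a global form, equal to $\dbar u$ by Lemma~\ref{division}(i), and $b-u$ is the required primitive. If $k>1$, then $\dbar b=\dd e$ with $\dbar e=0$ by induction, $e=\dbar u$ by Lemma~\ref{division}(i), and $b-\dd u$ is the required primitive. For $j=0$ the primitive is holomorphic, and it lies in $\cS$ by Lemma~\ref{division}(ii).

Now write $c=c'+O(\eps^2)$ with $c'$ in $\cT$. Then $\dd c'=s+e$, where $s=O(\eps)$ is in $\cS$ and $e=O(\eps^2)$ is in $\cT$. We apply the first paragraph four times. The cocycle $\dd s=-\dd e$ lies in $\cS$ and is $O(\eps^2)$, so it equals $\dd s'$ with $s'=O(\eps^2)$ in $\cS$. Next, $s-s'=\dd\sigma$ with $\sigma=O(\eps)$ in $\cS$. Then $\dd(c'-\sigma)=s'+e=\dd e'$ with $e'=O(\eps^2)$ in $\cT$. Finally $c'-\sigma-e'=\dd a$ with $a=O(\eps)$ in $\cT$.
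\end{proof}

\subsection{Admissible maps}
Let $\cI\subset\cJ$ be the ideal sheaves of $X$ and $Y$ in $\C^N$. Let $\cR\supset\cI^{\oplus m}$ be the kernel of $\cO_{\C^N}^m\to\cF$. Near $\overline\Omega$ fix a column $h$ of generators of $\cI$ and a matrix $\rho$ whose columns generate $\cR$. For a map $\psi$, we write $\psi^*\cI$ and $\psi^*\cR$ for the subsheaves generated by $h\circ\psi$ and $\rho\circ\psi$.

A holomorphic map $\Gamma=(\varphi,g)$ from an open subset of $\C^N\times\C^m$ to $\C^N\times\C^m$ is \emph{admissible} if
\begin{itemize}
\item it maps the subspace $X\times\C^m$ to itself, and $\varphi\equiv x \bmod\cJ$;
\item $[\Gamma\circ p]=[\Gamma\circ p']$ whenever $p,p':T\to X\times\C^m$ map into its domain and $[p]=[p']$.
\end{itemize}
We write $\Gamma\sim\Gamma'$ if $[\Gamma]=[\Gamma']$ on $X\times\C^m$. Lifts of transition maps which are vertical over $Y$ are admissible. Composition preserves admissibility and respects $\sim$.

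An \emph{affine isomorphism} is a map $(x,z)\mapsto(\psi(x),a(x)+M(x)z)$ with $\psi$ injective, $M$ invertible, and
\begin{equation}\label{affine}
\psi\equiv x\bmod\cJ,\qquad\psi^*\cI=\cI,\qquad M^{-1}\psi^*\cR=\cR.
\end{equation}
Such maps are admissible and are lifts of invertible affine transition maps. Their composites and inverses are of the same kind.

For admissible $\Gamma$ put
\[c(\Gamma)=g(\cdot,0),\qquad \xi(\Gamma)=(v,\mu)=\bigl(\varphi(\cdot,0)-x,\ \partial_zg(\cdot,0)-1\bigr).\]
Call $\Gamma$ \emph{small} if it is defined on a set $V^{t+\kappa\delta}\times\B_{\delta/\kappa}$, its derivative is bounded by a constant, and $c(\Gamma)$ and $\xi(\Gamma)$ are $O(\eps)$. Note that $\partial_z\varphi$ is only required to be bounded. Taylor's formula and Cauchy's estimates show that a composite of two small maps is small, and that
\begin{align}
c(\Gamma\circ\Gamma')&=c(\Gamma)+c(\Gamma')+O(\eps^2),\label{add1}\\
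\xi(\Gamma\circ\Gamma')&=\xi(\Gamma)+\xi(\Gamma')+O(\eps^2)\quad\text{if }c(\Gamma),c(\Gamma')=O(\eps^2).\label{add2}
\end{align}
The extra hypothesis in \eqref{add2} makes the terms $\partial_z\varphi\cdot c(\Gamma')$, $\partial_z^2g\cdot c(\Gamma')$ and $\partial_xg\cdot\partial_z\varphi'$ of the chain rule $O(\eps^2)$.

A small map acts on sections. For holomorphic $u=O(\eps)$ the map $\psi_u=\varphi(x,u(x))$ is $x+O(\eps)$. After shrinking it is therefore injective, and its image contains a set $V^{t+\kappa\delta}$. The entries of $h\circ\psi_u-h$ lie in $\cI$ and are $O(\eps)$. Lemma~\ref{division}(ii) gives $h\circ\psi_u=(1+O(\eps))h$, so $\psi_u^*\cI=\cI$ and $\psi_u$ restricts to an open embedding on $X$. Put
\[\Gamma_*u=g(\cdot,u)\circ\psi_u^{-1},\qquad L_\Gamma u=\frac{d}{d\zeta}\Big|_{\zeta=0}\Gamma_*(\zeta u).\]
The second expression makes sense for every bounded holomorphic $u$.

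\begin{lemma}\label{action}
Let $\Gamma\sim\Gamma'$ be small. Then
\[\psi_0\equiv\psi_0'\bmod\cI,\qquad\Gamma_*0\equiv\Gamma'_*0\bmod\cR,\qquad L_\Gamma u\equiv L_{\Gamma'}u\bmod\cR,\]
and $L_\Gamma\cR\subset\cR$. Moreover $\Gamma_*0=c(\Gamma)+O(\eps^2)$. If $c(\Gamma)=O(\eps^2)$ and $u$ is a fixed holomorphic vector near $\overline\Omega$, then
\begin{equation}\label{L}
L_\Gamma u=u+\mu u-\partial_vu+O(\eps^2),
\end{equation}
where $\xi(\Gamma)=(v,\mu)$ and $\partial_v=\sum v_k\,\partial/\partial x_k$.
\end{lemma}

\begin{proof}
Let $u\equiv u'\bmod\cR$. By admissibility, $[\psi_u,g(\cdot,u)]=[\psi'_{u'},g'(\cdot,u')]$ on $X$. So $\psi_u$ and $\psi'_{u'}$ restrict to the same open embedding of $X$. Pulling back by its inverse gives $\Gamma_*u\equiv\Gamma'_*u'\bmod\cR$. Since $\cR$ is closed, we may differentiate such congruences in $\zeta$. This proves the first four assertions. Next, $\Gamma_*0=c(\Gamma)\circ\psi_0^{-1}$. Differentiating $\Gamma_*(\zeta u)\circ\psi_{\zeta u}=g(\cdot,\zeta u)$ gives
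\[(L_\Gamma u)\circ\psi_0=\bigl(\partial_zg(\cdot,0)-(\partial_x(\Gamma_*0)\circ\psi_0)\,\partial_z\varphi(\cdot,0)\bigr)u.\]
The two estimates follow because $\psi_0^{-1}=x-v+O(\eps^2)$.
\end{proof}

Let $\cT\subset\cO^N\oplus\cO^{m\times m}$ be the sheaf of pairs $(v,\mu)$ such that the entries of $v$ lie in $\cJ$, the entries of $\partial_vh$ lie in $\cI$, and the columns of $\partial_v\rho-\mu\rho$ lie in $\cR$. These conditions are $\cO$-linear. So $\cT=\Theta^{-1}(\cS_0)$ for a holomorphic matrix $\Theta$ and a direct sum $\cS_0$ of copies of $\cJ,\cI,\cR$, and $\cT$ is coherent. Let $\cS\subset\cT$ consist of the pairs for which the entries of $v$ lie in $\cI$ and the columns of $\mu$ lie in $\cR$.

\begin{lemma}\label{flow}
Let $b=(v,\mu)=O(\eps)$ be a section of $\cT$. The time one map $\exp b$ of the vector field $(v(x),\mu(x)z)$ is a small affine isomorphism, with $c(\exp b)=0$ and $\xi(\exp b)=b+O(\eps^2)$.
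\end{lemma}

\begin{proof}
The flow has the form $(\psi_\zeta(x),M_\zeta(x)z)$. After shrinking it exists for $|\zeta|\le1$, and the estimate is Taylor's formula. By theorem B, $\partial_v\rho-\mu\rho=\rho Q$ with $Q$ holomorphic. The matrix $y_\zeta=M_\zeta^{-1}(\rho\circ\psi_\zeta)$ solves $\dot y=y\,(Q\circ\psi_\zeta)$ with $y_0=\rho$. So $y_\zeta$ is $\rho$ times an invertible holomorphic matrix, which is the last condition in \eqref{affine}. The same argument shows that the flow preserves $\cI$, and also $\cJ$, since $\partial_v\cO\subset\cJ$. Hence $\psi_1-x=\int_0^1v\circ\psi_\zeta\,d\zeta$ has entries in $\cJ$.
\end{proof}

\subsection{The iteration}
A \emph{$(t,\delta,\eps,\Lambda)$-cocycle} is a family of admissible maps $\Gamma_{ij}$, $i<j$, on $V_{ij}^t\times\B_\delta$ such that
\[\|D\Gamma_{ij}\|\le\Lambda,\qquad |c(\Gamma_{ij})|\le\eps,\qquad|\xi(\Gamma_{ij})|\le\eps,\]
and $\Gamma_{ij}\circ\Gamma_{jk}\sim\Gamma_{ik}$ wherever both sides are defined.

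\begin{lemma}\label{step}
There are constants $C,\nu,\kappa$ with the following property. Let $(\Gamma_{ij})$ be a $(t,\delta,\eps,\Lambda)$-cocycle with $\Lambda\le3$, assume \eqref{small}, and put $\eta=C\delta^{-\nu}\eps$. Then there are affine isomorphisms $\beta_i$ and a $(t+\kappa\delta,\delta/2,\eta\eps,\Lambda+\eta)$-cocycle $(\Gamma''_{ij})$ with
\[\Gamma''_{ij}\sim\beta_i^{-1}\circ\Gamma_{ij}\circ\beta_j .\]
The maps $\beta_i^{\pm1}$ are defined on $V_i^{t+(\kappa-5)\delta}\times\C^m$, and for $|z|\le1$ they are within $\eta$ of the identity in the $\cC^1$ norm.
\end{lemma}

\begin{proof}
We compose $\Gamma_{ij}$ twice, on both sides, with maps that are $O(\eps)$-close to the identity in $\cC^1$. Each time we shrink the base by a further $5\delta$ and reduce the radius in $z$ by $\delta/4$. Since $\Gamma_{ij}$ moves base points by at most $\eps+3\delta$, all composites are defined, the cocycle relation persists, and the bound on the derivative grows by $O(\eps)$.

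\emph{Step 1: the constant terms.} Put $c_{ij}=c(\Gamma_{ij})$. By the cocycle relation, \eqref{add1} and Lemma~\ref{action},
\[c_{ij}+c_{jk}-c_{ik}\in\cR+O(\eps^2).\]
Lemma~\ref{approximate} for $\cR\subset\cO^m$ gives $c_{ij}=a_i-a_j+\sigma_{ij}+O(\eps^2)$, where $a,\sigma=O(\eps)$ and $\sigma$ lies in $\cR$. Write $T_a(x,z)=(x,z+a(x))$ and put
\[\Gamma'_{ij}=T_{-\sigma_{ij}}\circ T_{-a_i}\circ\Gamma_{ij}\circ T_{a_j}.\]
Since $T_{-\sigma_{ij}}\sim\mathrm{id}$, this is again a cocycle of small maps. By \eqref{add1}, $c(\Gamma'_{ij})=O(\eps^2)$.

\emph{Step 2: the linear terms.} Put $\xi_{ij}=\xi(\Gamma'_{ij})=(v,\mu)$. The entries of $v$ lie in $\cJ$. The entries of $h\circ(x+v)=h+\partial_vh+O(\eps^2)$ lie in $\cI$. Lemma~\ref{action}, applied to the columns of $\rho$, puts the columns of $\partial_v\rho-\mu\rho$ in $\cR+O(\eps^2)$. Together,
\[\Theta\xi_{ij}=s+e,\qquad s\in\cS_0,\quad e=O(\eps^2).\]
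Here $e$ is a section of the subsheaf generated by $\Theta$ and $\cS_0$. By Lemma~\ref{division}(ii), $e\equiv\Theta\xi'\bmod\cS_0$ with $\xi'=O(\eps^2)$. So $\xi_{ij}-\xi'$ lies in $\cT$, that is, $\xi_{ij}\in\cT+O(\eps^2)$.

Now apply Lemma~\ref{action} to $\Gamma'_{ij}\circ\Gamma'_{jk}\sim\Gamma'_{ik}$, with $u$ running through the standard basis of $\C^m$. With \eqref{add2} and \eqref{L} this gives
\[\xi_{ij}+\xi_{jk}-\xi_{ik}\in\cS+O(\eps^2).\]
By Lemma~\ref{approximate}, $\xi_{ij}=b_i-b_j+\sigma'_{ij}+O(\eps^2)$, where $b,\sigma'=O(\eps)$ lie in $\cT$ and $\cS$ respectively. If $\sigma'_{ij}=(v',\mu')$, put $N_{ij}(x,z)=(x-v'(x),z-\mu'(x)z)$. This map is admissible and $N_{ij}\sim\mathrm{id}$. Define
\[\Gamma''_{ij}=N_{ij}\circ\exp(-b_i)\circ\Gamma'_{ij}\circ\exp b_j,\qquad\beta_i=T_{a_i}\circ\exp b_i.\]
By \eqref{add1}, \eqref{add2} and Lemma~\ref{flow}, both $c(\Gamma''_{ij})$ and $\xi(\Gamma''_{ij})$ are $O(\eps^2)$.
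\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Choose compact neighborhoods $L_i\subset U_i$ of $K_i$ and a Stein compact neighborhood $K^+\subset\bigcup L_i$ of $K$. We take $U_i'$ to be the interior of $K^+\cap L_i$, and we replace $K_i$ by $K^+\cap L_i$. It then suffices to construct the $\alpha_i$ on some neighborhoods of the $K_i$.

Cover each $K_p$ by finitely many small balls in $\C^N$ with centers in $K_p$, and give them the label $p$. Enumerate all balls as $O_1,O_2,\dots$ with non-decreasing labels. If the balls are small enough, a ball with label $p$ meets $X$ inside $U_p$, and the intersection of two balls with labels $p<q$ is relatively compact in one of the sets over which the lifts of $\gamma_{pq}$ are given. For $i<j$ let $\Gamma_{ij}$ be this lift if the labels differ, and the identity if they agree.

Every Stein subvariety of an open set in $\C^N$ has a basis of Stein neighborhoods~\cite{Siu}, so $K$ is a Stein compact in $\C^N$. We can thus choose $D$ and $\tau$ as above, with $K\subset D^\tau$ and with $K_p$ covered by the sets $O_i^\tau$ of label $p$. Fix $\delta_0>0$ with $8\kappa\delta_0\le\tau$ and $4\delta_0\le r$. By Cauchy's estimates $(\Gamma_{ij})$ is a $(0,\delta_0,\eps_0,2)$-cocycle, where $\eps_0$ is a fixed multiple of the distance from the lifts to the identity on a fixed compact set. Put $t_0=0$ and
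\[\delta_k=2^{-k}\delta_0,\quad t_{k+1}=t_k+\kappa\delta_k,\quad\eta_k=C\delta_k^{-\nu}\eps_k,\quad\eps_{k+1}=\eta_k\eps_k.\]
Then $t_k\le\tau/4$ and $\eta_{k+1}=2^\nu\eta_k^2$. If $\eps_0$ is small, we get $\eta_{k+1}\le\eta_k/2$, $\eta_k\le\delta_k$ and $\sum\eta_k\le2\eta_0\le1$. So Lemma~\ref{step} can be applied indefinitely. It yields cocycles $\Gamma^{(k)}_{ij}$ and maps $\beta_i^{(k)}$ such that, near $z=0$,
\begin{equation}\label{conj}
\Gamma^{(k)}_{ij}\sim(\alpha_i^{(k)})^{-1}\circ\Gamma_{ij}\circ\alpha_j^{(k)},\qquad\alpha_i^{(k)}=\beta_i^{(0)}\circ\dots\circ\beta_i^{(k-1)}.
\end{equation}
The maps $\alpha_i^{(k)}$ and their inverses converge on $V_i^{\tau/2}\times\C^m$ to maps $\alpha_i^{\pm1}$. For $|z|\le1$ these are within a fixed multiple of $\eps_0$ of the identity. By closedness, the congruence in \eqref{affine} and the inclusions $\psi^*\cI\subset\cI$ and $M^{-1}\psi^*\cR\subset\cR$ pass to the limit. Doing the same for the inverses gives the opposite inclusions. So $\alpha_i$ is an affine isomorphism.

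The right side of \eqref{conj} converges on $V_{ij}^{3\tau/4}\times\B_{\delta_0/2}$ to $\widetilde\Gamma=\alpha_i^{-1}\circ\Gamma_{ij}\circ\alpha_j$. For the left side we have $\psi_0\to x$, $\Gamma_*0\to0$ and $L_\Gamma u\to u$, because $\eps_k$ decays faster than any power of $\delta_k$. The congruences of Lemma~\ref{action} and closedness now give, on $V_{ij}^\tau$,
\[\widetilde\psi_0\equiv x\bmod\cI,\qquad\widetilde\Gamma_*0\in\cR,\qquad L_{\widetilde\Gamma}u\equiv u\bmod\cR .\]
The first two relations say that the transition map defined by $\widetilde\Gamma$ fixes the zero section. If this map is affine, the third says that its linear part is the identity, so the map is the identity. This proves (a) and (b) for the covering by balls.

For two balls with the same label, $\Gamma_{ij}$ is the identity, so $\alpha_i$ and $\alpha_j$ define the same transition map on the overlap by (b). Hence the maps with label $p$ glue to an affine transition map near $K_p$. Its base map is uniformly close to the identity and is an open embedding on each $X\cap V_i^\tau$. It is therefore an open embedding on a slightly smaller neighborhood of $K_p$.
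\end{proof}

\section{Proof of Theorem~\ref{counter}}
We use a moving line on the cone over an elliptic curve. The idea of looking at powers of the ideal of such a line comes from Rees's counterexample to a problem of Zariski~\cite{Rees}. In degree $k$, the Cousin problem which arises will have constants growing like $e^{\mathrm{const}\cdot k^2}$. Below, $C$ denotes constants independent of $k$.

\subsection{The transition maps}
Let $\theta$ be the odd Jacobi theta function of the lattice $\Z+i\Z$. It has simple zeros at the lattice points and no others, and $|\theta(u)|e^{-\pi(\im u)^2}$ is periodic. For $\omega$ in the lattice, $j_\omega(u)=\theta(u+\omega)/\theta(u)$ is the exponential of an affine function. Let $Z\subset\C^3$ be the cone over the Weierstrass cubic. It is a normal surface, and
\[\Pi(u,\lambda)=\lambda\,\theta(u)^3\,(1,\wp(u),\wp'(u))\]
is a covering map $\C\times\C^*\to Z\setminus\{0\}$.

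In $\C\times Z$, with coordinates $(s,y)$, let $\Delta$ be the surface $\{(s,\lambda\Pi(s,1)):s,\lambda\in\C\}$. Let $X$ be the part of $\C\times Z$ where $|s|<4$ and $|y|<2$. Put $\cF=\cI_\Delta\oplus\cO_X$, and fix generators $f_1,\dots,f_m$ of $\cI_\Delta$ on $X$. With $\eta=1/40$, $Q=\{|\re s|\le2,\ |\im s|\le1\}$ and $Z_1=Z\cap\{|y|\le1\}$, put
\[A=(Q\cap\{\re s\le\eta\})\times Z_1,\qquad B=(Q\cap\{\re s\ge-\eta\})\times Z_1 .\]
This is a Cartan pair. Let $W=X\cap\{|\re s|<2\eta\}$.

On $X^\circ=X\cap\{y\ne0\}$ the sheaf $\cI_\Delta$ is a line bundle. Its total space $\mathcal L$ has covering coordinates $(s,u,\lambda,w)$, where $w$ stands for the element $w\,\theta(u-s)$ of the ideal. The deck transformations are
\[(s,u,\lambda,w)\mapsto\bigl(s,\ u+\omega,\ j_\omega(u)^{-3}\lambda,\ j_\omega(u-s)^{-1}w\bigr).\]
For $k=3n+1$ we have $j_\omega(u)^{3n}j_\omega(u-s)^{-k}j_\omega(u-ks)=1$. Therefore
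\[c_k=e^{\pi k^2s^2}\,\lambda^{-n}w^k\,\theta(u-ks)\]
is a holomorphic function on $\mathcal L$. Its pull-back $\tilde c_k(x,z)=c_k(\sum z_jf_j(x))$ extends to $X\times\C^m$ by normality. It is invariant under translation of $z$ by relations among the $f_j$, since this holds over the dense set $X^\circ$. Hence
\[(x,z,z')\mapsto(x,z,z'+\eps_k\tilde c_k(x,z)),\qquad\eps_k=e^{-5\pi\eta^2k^2},\]
defines a transition map $\gamma_k$ of $\cF$, vertical over $X$.

On compact subsets of $X^\circ\times\C^m$ we have $|\theta(u-ks)|\le C^ke^{\pi k^2(\im s)^2}$, and so $|\tilde c_k|\le C^ke^{\pi k^2(\re s)^2}$. By the maximum principle in $y$, this bound holds on compact subsets of $X\times\C^m$. Thus $\gamma_k$ tends to the identity over $W$.

\subsection{The obstruction}
Suppose that $\alpha_k,\beta_k$ as in the theorem exist. Over $X^\circ$, transition maps are ordinary holomorphic maps of the manifold $\mathcal L\times\C$. Define a compact set $\Sigma_A\subset\mathcal L$ by
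\[s\in Q,\quad\re s\le\eta,\quad|\lambda|=\varrho\,e^{-3\pi(\im u)^2},\quad|w|\le\varrho'e^{-\pi(\im(u-s))^2},\]
and define $\Sigma_B$ likewise with $\re s\ge-\eta$. Choose first $\varrho$ and then $\varrho'$ so small that $\Sigma_A\times\{0\}$ and $\Sigma_B\times\{0\}$ lie over $A$ and $B$, inside the domains of $\alpha_k$ and $\beta_k$.

On fixed neighborhoods of $\Sigma_A$ and $\Sigma_B$ write $\alpha_k(\cdot,0)=(h_k,a_k)$ and $\beta_k(\cdot,0)=(h_k',b_k)$. On the overlap, $\gamma_k\circ\alpha_k=\beta_k$ gives $h_k=h_k'$ and $b_k-a_k=\eps_kc_k\circ h_k$. So $h_k$ and $h_k'$ glue to a map which tends to the identity on a fixed neighborhood of $\Sigma_A\cup\Sigma_B$. For large $k$ we compose with its inverse. We obtain holomorphic functions $a$ near $\Sigma_A$ and $b$ near $\Sigma_B$ with
\begin{equation}\label{cousin}
|a|,|b|\le1,\qquad b-a=\eps_kc_k\ \text{ on }\Sigma_A\cap\Sigma_B.
\end{equation}

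The Laurent coefficient of $\lambda^{-n}w^k$ in $a$ is holomorphic in $(s,u)$, is entire in $u$, and has the same multipliers as $\theta(u-ks)$. An elliptic function with at most one simple pole is constant. So this coefficient is $p(s)e^{\pi k^2s^2}\theta(u-ks)$ with $p$ holomorphic. By Cauchy's inequality it is bounded by $C^k$ for $u$ in the unit square. Choose $u$ there with $u-ks\equiv(1+i)/2$ modulo the lattice. Then $|\theta(u-ks)|\ge C^{-k}e^{\pi k^2(\im s)^2}$, and hence
\[|p(s)|\le C^ke^{-\pi k^2(\re s)^2}\qquad(s\in Q,\ \re s\le\eta).\]
This region contains the closed disc with center $\eta-1$ and radius $1$. The Poisson kernel of that disc at the point $0$ is at least $\eta/2$, and the mean of $(\re s)^2$ over its boundary is at least $1/2$. Since $\log|p|$ is subharmonic,
\[|p(0)|\le C^ke^{-\pi\eta k^2/4}.\]
The function $q$ obtained in the same way from $b$ satisfies the same bound. But \eqref{cousin} gives $q(0)-p(0)=\eps_k=e^{-\pi\eta k^2/8}$. This is impossible for large $k$. \qed

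\section{Applications}
In the first two subsections $X$ is any complex space, $A,B\subset X$ are compact with $A\cup B$ a Stein compact, and $W$ is an open neighborhood of $A\cap B$. Closeness refers to the canonical Fr\'echet topologies.

\subsection{Biholomorphic maps of singular spaces}

\begin{corollary}\label{biholo}
Let $Y\subset X$ be a closed subspace. There are neighborhoods $A'\supset A$ and $B'\supset B$ such that every holomorphic map $\gamma:W\to X$ which is the identity on $Y\cap W$ and sufficiently close to the identity satisfies
\[\gamma\circ\alpha=\beta\quad\text{on }A'\cap B'\]
for some open embeddings $\alpha:A'\to X$ and $\beta:B'\to X$. These are the identity on $Y$, and they approximate the identity as $\gamma$ does.
\end{corollary}

\begin{proof}
The transition maps of $\cF=0$ are the holomorphic maps $W\to X$, and all of them are affine. Apply Corollary~\ref{pairs}.
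\end{proof}

In~\cite[Theorem 3.2]{JEMS}, $X$ is reduced and $A\cap B$ avoids a subvariety $X'$ containing the singular locus. That statement, including tangency to the identity along $X'$, follows by taking for $Y$ an infinitesimal neighborhood of $X'$. In Corollary~\ref{biholo} the overlap may meet both $Y$ and the singular locus in any way.

\subsection{Cartan's lemma for coherent algebras}
The next result applies to the endomorphism sheaf of any coherent sheaf. If that sheaf has torsion, the algebra need not lie in a vector bundle.

\begin{corollary}
Let $\cA$ be a coherent sheaf of associative $\cO_X$-algebras with unit. There are neighborhoods $A'\supset A$ and $B'\supset B$ such that for every $c\in\cA(W)$ sufficiently close to $1$ there are units $a\in\cA(A')$ and $b\in\cA(B')$, close to $1$, with $ca=b$ on $A'\cap B'$.
\end{corollary}

\begin{proof}
The map $s\mapsto s+(c-1)(1+s)$ is an affine transition map of $\cA$, vertical over $X$. Lifting $c-1$ and the multiplication to $\cO^m$ shows that it approximates the identity as $c$ approximates $1$. Corollary~\ref{pairs} gives small sections $s,s'$ with $c(1+s)=1+s'$. On slightly smaller neighborhoods, $1+s$ and $1+s'$ are units by the Neumann series.
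\end{proof}

\subsection{Factorization of embedded transition maps}
The maps of Theorem~\ref{counter} do not extend to the ambient vector bundle. For those that do, the obstruction disappears.

\begin{proposition}\label{embedded}
Let $E$ be a vector bundle over a reduced Stein space $X$, let $\cF$ be a coherent subsheaf of its sections, and let $(A,B)$ be a Cartan pair in $X$. Regard $X$ as the zero section and let $U\subset E$ be a neighborhood of $A\cap B$. There are neighborhoods $A',B'\subset E$ of $A,B$ such that every embedded transition map $\gamma:U\to E$ sufficiently close to the identity satisfies $\gamma\circ\alpha=\beta$ on $A'\cap B'$, where $\alpha:A'\to E$ and $\beta:B'\to E$ are embedded transition maps which approximate the identity as $\gamma$ does.
\end{proposition}

\begin{proof}
Let $\cG_d$ be the sheaf on $X$ of fiberwise homogeneous polynomial maps $E\to E$ of degree $d$ which preserve $\cF$. By polarization it is the kernel of a morphism of coherent sheaves, so it is coherent. View these maps as sections of the pull-back $E'$ of $E$ to its own total space, and let $\cG$ be the $\cO_E$-module generated by all $\cG_d$. An increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary~\cite[Chapter 5, \S6]{GR}, so $\cG$ is coherent. It contains the identity, and its sections are embedded transition maps.

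We may assume that $U$ has balanced fibers. By Cauchy's formula and the closedness of $\cF$, the homogeneous components of $\gamma$ lie in the $\cG_d$. So $\gamma$ is a locally uniform limit of polynomial maps $P$ preserving $\cF$. Let $u=\sum w_jP_j$ be a local section of $\cG$, with $P_j$ polynomial and preserving $\cF$. For constant $w_j$ the map $e\mapsto P(e+\sum w_jP_j(e))$ preserves $\cF$. Hence so do its coefficients as a polynomial in $w$, and it is a section of $\cG$ for holomorphic $w_j$ as well. By closedness, $\gamma(e+u(e))$ is a section of $\cG$ where it is defined.

Thus $(e,e')\mapsto(e,\gamma(e+e')-e)$ is an embedded transition map of $\cG$ in $E'$. Corollary~\ref{pairs}, on the Stein space $E$, gives small sections $u,u'$ of $\cG$ with $\gamma(e+u(e))=e+u'(e)$. Put $\alpha=\mathrm{id}+u$ and $\beta=\mathrm{id}+u'$.
\end{proof}

\subsection{The hypothesis on $K$}
In a Stein manifold we can say exactly for which compact sets Theorem~\ref{splitting} holds: the nonlinear problem is solvable if and only if the linear one is. The use of envelopes of holomorphy below follows Harvey and Wells~\cite{HW}.

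\begin{proposition}
Let $K$ be a compact subset of a Stein manifold $X$. The conclusion of Theorem~\ref{splitting} holds for all choices of the remaining data if and only if $H^1(K,\cF)=0$ for every coherent sheaf $\cF$ on $X$.
\end{proposition}

\begin{proof}
For necessity, apply (a) with $Y=X$ to the translations by a small multiple of an additive cocycle.

Conversely, choose compact neighborhoods $L_i\subset U_i$ of $K_i$ and let $U$ be the union of their interiors. Embed $X$ in $\C^N$ and let $\widehat K$ be the $\cO(X)$-hull of $K$. For $p\in\widehat K\setminus U$, the vanishing of $H^1$ for the sheaf of relations among the functions $x_j-p_j$ gives a holomorphic vector $g^p$ near $K$ with $\sum_j(x_j-p_j)g_j^p=1$. Finitely many of the open balls with center $p$ and radius $1/\sup_K|g^p|$ cover $\widehat K\setminus U$. Let $V$ be a neighborhood of $K$ on which the corresponding identities hold.

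The envelope of holomorphy $\pi:\widetilde V\to X$ is a Stein manifold containing $V$, and $\pi$ is locally biholomorphic~\cite{Rossi}. The hull $\widetilde K$ of $K$ in $\widetilde V$ is a Stein compact. The identities extend to $\widetilde V$, so $\pi(\widetilde K)\subset\widehat K$ misses the chosen balls. Hence $\pi(\widetilde K)\subset U$. Over relatively compact sets, a cocycle close to the identity lifts through $\pi$ to a cocycle of transition maps of $\pi^*\cF$. Apply Theorem~\ref{splitting} to the sets $\widetilde K\cap\pi^{-1}(L_i)$, and restrict the result to a neighborhood of $K$ in $V$.
\end{proof}

\appendix
\section{The parametric version of Theorem~\ref{splitting}}

\begin{parametric}
Let $P$ be a topological space. Suppose that the $\gamma_{ij}$ depend on $q\in P$ and have lifts which are continuous in $q$ and sufficiently close to the identity, uniformly in $q$. Then the $\alpha_i$ can be chosen with lifts which are continuous in $q$ and approximate the identity uniformly in $q$. They are the identity for every $q$ at which all the given lifts are the identity.
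\end{parametric}

\begin{proof}
Run the iteration with the same numbers $t_k,\delta_k,\eps_k$ for all $q$. The only choices that enter the maps $\beta_i$ and $\Gamma''_{ij}$ are the pairs $(a,\sigma)$ of Lemma~\ref{approximate}. On the shrunken covering where that lemma provides a solution, the square integrable pairs with values in $\cT$ and $\cS$ form a Hilbert space. Let $(a,\sigma)$ be the unique minimizer of
\[\|c-\dd a-\sigma\|_{L^2}^2+\eps^2\bigl(\|a\|_{L^2}^2+\|\sigma\|_{L^2}^2\bigr).\]
It is a bounded linear function of $c$. By Lemma~\ref{approximate} the minimum is at most $C\delta^{-\nu}\eps^4$. After a further loss of $\delta$, the mean value inequality shows that the minimizer satisfies the conclusion of that lemma. With this choice each step depends continuously on $q$ and does nothing to the identity cocycle. The iteration converges uniformly in $q$.
\end{proof}

\end{document}
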